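\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Gra}{Gra}
\DeclareMathOperator{\Graphs}{Graphs}
\DeclareMathOperator{\GC}{GC}
\def\ground{\mathbf{k}}
\def\F{\mathscr{F}}
\def\mm{\mathfrak{m}}
\def\cs{\mathfrak{cs}}
\def\Z{\mathbb{Z}}

\begin{document}
\begin{abstract}
We prove that Kontsevich's characteristic class of any finite-dimensional $L_\infty$ algebra with an odd inner product vanishes in the homology of the even graph complex. The classes of families of such algebras, including those obtained by Maurer-Cartan twisting, are nilpotent of an order bounded in terms of the graph class and the dimension. We also show that the first obstruction to quantizing such an algebra can occur at any loop order.
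\end{abstract}
\title{Nilpotence and anomalies for the classical master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a finite-dimensional $L_\infty$ algebra with an invariant inner product. Its structure maps are the Taylor coefficients of a function $h$ on a formal symplectic supermanifold, and the $L_\infty$ identities amount to the \emph{classical master equation} $\{h,h\}=0$. Kontsevich \cite{Kon93,Kon94} observed that contracting these coefficients along the edges of graphs gives a cycle in a graph complex, the \emph{characteristic class} of $V$. The basic question about this construction is which graph homology classes it produces. Chuang and Lazarev \cite{CL} described the operads governing Maurer-Cartan (MC) twisting with a view to a higher version of the construction, and the same question arises there.

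There are two commutative graph complexes, one for each parity of the inner product. Even inner products lead to the odd graph complex. Here simple Lie algebras give non-zero classes, although by a theorem of Vogel \cite{Vog} semisimple Lie superalgebras do not account for all weight systems. Odd inner products lead to the even graph complex $\GC$, usually denoted by $\GC_2$. Its degree zero cohomology is the Grothendieck-Teichm\"uller Lie algebra \cite{Wil}, it computes the top weight cohomology of the moduli spaces of curves \cite{CGP}, and its Euler characteristic grows faster than exponentially with the loop order \cite{BZ}. Algebras with an odd inner product are also plentiful. They include all finite-dimensional Batalin-Vilkovisky actions and all formal Poisson and homotopy Poisson structures.

Our main result answers the question completely for the even graph complex.
\begin{quote}
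\emph{Over a field of characteristic zero, the characteristic class of every finite-dimensional $L_\infty$ algebra with an odd inner product is zero} (Theorem \ref{vanishing}).
\end{quote}
No grading, minimality, nilpotence or unimodularity is assumed. For algebras depending on parameters the classes need not vanish; by Kontsevich's theorem they are algebraically independent in the limit of infinite dimension. We show that in each finite dimension they are \emph{nilpotent} (Theorem \ref{nilpotence}). This applies to the Gelfand-Fuks cohomology of odd Hamiltonian vector fields and to all classes obtained by MC twisting. The corresponding questions for even inner products, and for ribbon and Lie graphs, are not settled here.

The proof combines operadic twisting with formal geometry. A graph cocycle $\gamma$ with $v$ vertices defines a flow $h_t$ on the solutions of the master equation \cite{Kon97}. The value $Z$ of the characteristic class on $\gamma$ is the initial velocity of a critical value of $h_t$. On the other hand, the homology of the twisted operad of graphs shows that the cohomology \emph{ring} of $h_t$ does not change along the flow. This gives $(1-v)Z$ for the same velocity, and so $Z=0$.

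Several ingredients are known. That graph flows preserve Poisson cohomology as a vector space is explained by Alm and Merkulov \cite{AM}. Compatibility with products is an idea from Kontsevich's proof of the Duflo isomorphism \cite{Kon03}; for graph cocycles it is part of Willwacher's description of the homotopy derivations of the Gerstenhaber operad \cite{Wil}, see also \cite{DRW}. The nearest published vanishing statement known to us is Duflo's theorem that the odd traces $\operatorname{tr}\operatorname{ad}^{2k+1}$ annihilate the invariant polynomials of a Lie algebra, discussed in \cite{Kon99}. The new step is the comparison with critical values. For the general theory of characteristic classes of homotopy algebras see \cite{HL,LS,LMS}.

Our second result concerns the \emph{quantum} master equation. The first obstruction to lifting a classical solution to a quantum one is the failure of unimodularity, see \cite{BL}. By analogy with the Adler-Bardeen theorem one might expect it to be the only obstruction. We show that it is not: for each $L\geq2$ there is an explicit polynomial solution which can be quantized to $L-1$ loops and not to $L$ loops (Theorem \ref{anomaly}).

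The rest of this section fixes notation. Section 2 introduces the twisted operad of graphs and proves the one combinatorial identity that we need. Section 3 relates the cohomology of a solution to its critical locus. Section 4 constructs the flow and a connection along it, and Section 5 proves the vanishing and nilpotence theorems. Section 6, on the quantum master equation, can be read independently of Sections 2--5.

\subsection{Notation and conventions}
We work over a field $\ground$ of characteristic zero. Vector spaces are $\Z/2$-graded, $\Pi$ denotes parity reversion, and the Koszul sign rule is in force. We write `dg' for `differential $\Z/2$-graded' and `cdga' for `commutative dg algebra'. A \emph{loop} in a graph is an edge whose two ends coincide. The \emph{loop order} of a connected graph with $v$ vertices and $e$ edges is $e-v+1$.

\subsection{$L_\infty$ algebras with an odd inner product}
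Let $V$ be a finite-dimensional vector space with an odd non-degenerate symmetric bilinear form. Then $V$ has dimension $d|d$ for some $d$. A choice of dual bases identifies the algebra of formal functions on $\Pi V$ with
\[
\F=\hat S\Pi V^*=\ground[[q_1,\ldots,q_d]]\otimes\Lambda[\theta_1,\ldots,\theta_d],
\]
where the $q_a$ are even and the $\theta_a$ are odd. We write $\mm$ for the maximal ideal of $\F$ and $f(0)$ for the constant term of $f\in\F$. The odd Poisson bracket will be written as the odd symmetric operation
\begin{equation}\label{bracket}
m(f,g)=\sum_a\Big(\frac{\partial f}{\partial\theta_a}\frac{\partial g}{\partial q_a}+(-1)^{|f|}\frac{\partial f}{\partial q_a}\frac{\partial g}{\partial\theta_a}\Big).
\end{equation}
\begin{defi}\
\begin{enumerate}
\item A \emph{cyclic $L_\infty$ structure} on $V$ is an even element $h\in\mm^2$ satisfying the classical master equation $m(h,h)=0$.
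\item Let $A$ be a cdga. An \emph{$A$-linear} cyclic $L_\infty$ structure on $V$ is an even power series $h$ in $q,\theta$ with coefficients in $A$, without constant or linear terms, such that $d_Ah+\frac12m(h,h)=0$.
\end{enumerate}
\end{defi}
The term of order $n+1$ in $h$ encodes the $n$-ary $L_\infty$ operation. In particular a differential on $V$ is absorbed in the quadratic term. For any even solution $h$ of the master equation, $Q_h=m(h,-)$ is an odd derivation of square zero. If $h\in\mm^2$, then $(\F,Q_h)$ is the Chevalley-Eilenberg algebra of $V$.

Now let $A$ be a formal cdga in the sense of \cite{CL}, with augmentation ideal $A_+$. An MC element $\xi\in A_+\otimes\Pi V$ gives rise to a twisted $A$-linear structure $h^\xi$, see \cite[Section 4]{CL}. It is obtained by translating $h$ by $\xi$ and discarding the constant and linear terms.

\section{The twisted operad of graphs}
\subsection{Graphs and twisting}
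We recall some constructions from \cite{Kon99,Wil}, in the form given to twisting in \cite[Section 7]{CL}.

The space $\Gra(n)$ is spanned by graphs without loops on the vertices $1,\ldots,n$. The edges are ordered, and reordering them multiplies the graph by the sign of the permutation. The parity of a graph is that of its number of edges. The composition $\Gamma_1\circ_i\Gamma_2$ inserts $\Gamma_2$ at the vertex $i$ of $\Gamma_1$ and reconnects the loose edges in all possible ways.

The operad $\Gra$ acts on $\F$. An edge joining $i$ and $j$ acts on $\F^{\otimes n}$ by the odd operator
\[
\sum_a\big(\partial^{(i)}_{\theta_a}\partial^{(j)}_{q_a}+\partial^{(i)}_{q_a}\partial^{(j)}_{\theta_a}\big),
\]
and a graph acts by the product of these operators followed by multiplication $\F^{\otimes n}\to\F$. The graph $\mu\in\Gra(2)$ with no edges acts as the product, and the graph $m\in\Gra(2)$ with one edge acts as the bracket (\ref{bracket}). The Jacobi identity for $m$ and the Leibniz rule for $m$ and $\mu$ hold already in $\Gra$.

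Let $\Gra[x]$ be obtained by freely adjoining an even operation $x$ of arity zero. It is spanned by graphs with numbered \emph{white} vertices and unnumbered \emph{black} vertices, the latter being those filled by $x$. For $\Gamma\in\Gra[x](n)$ let $\Gamma'\in\Gra[x](n+1)$ be the derivative of $\Gamma$ in $x$. This is the sum over all ways of turning one black vertex into a white one, which becomes the first input.

\begin{defi}
The dg operad $\Tw\Gra$ is $\Gra[x]$ with the differential
\begin{equation}\label{delta}
\delta\Gamma=m(x,\Gamma)-(-1)^{|\Gamma|}\Big(\sum_{i=1}^n\Gamma\circ_i m(x,-)+\frac12\,\Gamma'\circ_1m(x,x)\Big).
\end{equation}
\end{defi}
Thus $\delta$ is the sum of the inner derivation given by $m(x,-)$ and the derivation sending $x$ to $-\frac12m(x,x)$. It differs from the differential of \cite{CL} by an overall sign, and we do not need to complete in $x$.

For any even $h\in\F$, substituting $h$ for $x$ turns $\Gamma\in\Tw\Gra(n)$ into an operation $\Gamma_h:\F^{\otimes n}\to\F$. If $m(h,h)=0$, the last term of (\ref{delta}) acts by zero and we get
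\begin{equation}\label{action}
(\delta\Gamma)_h=Q_h\circ\Gamma_h-(-1)^{|\Gamma|}\sum_i\Gamma_h\circ_iQ_h.
\end{equation}
No condition on $h$ at the origin is required for this. The same holds for $\F[[t]]$ in place of $\F$, where $t$ is an even parameter.

Two subcomplexes of $\Tw\Gra$ will be used, see \cite[Section 3]{Wil}.
\begin{defi}\
\begin{enumerate}
\item The \emph{even graph complex} $\GC\subset\Tw\Gra(0)$ is spanned by the connected graphs all of whose vertices are at least trivalent.
\item The dg suboperad $\Graphs\subset\Tw\Gra$ is spanned by the graphs in which every black vertex is at least trivalent and every connected component contains a white vertex.
\end{enumerate}
\end{defi}
Graphs in $\GC$ have loop order at least two. Define the \emph{weight} of a graph in $\Graphs$ to be its number of edges minus its number of black vertices. The differential preserves the weight. The following result is due to Kontsevich \cite{Kon99}, with a detailed proof by Lambrechts and Voli\'c \cite{LV}; see also \cite[Section 3]{Wil}.
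\begin{theorem}\label{KLV}
The cohomology of $\Graphs$ is the Gerstenhaber operad generated by $\mu$ and $m$. In particular $H(\Graphs(2))$ is spanned by $\mu$ and $m$, and every cocycle of weight at least two in $\Graphs(2)$ is a coboundary.\qed
\end{theorem}

\subsection{Characteristic classes}
\begin{defi}
Let $h$ be an $A$-linear cyclic $L_\infty$ structure on $V$. For $\gamma\in\GC$ put $Z_\gamma(h)=\gamma_h(0)\in A$.
\end{defi}
To compute $Z_\gamma(h)$ one places the Taylor coefficient of $h$ of order $k$ at each $k$-valent vertex and contracts along the edges. This is Kontsevich's construction. Formula (\ref{delta}) and the equation $d_Ah=-\frac12m(h,h)$ give $(\delta\gamma)_h=m(h,\gamma_h)+d_A\gamma_h$. The first summand vanishes at the origin because $h$ has no linear terms. Hence $\gamma\mapsto Z_\gamma(h)$ is a chain map and induces a map
\[
Z(h):H(\GC)\to H(A).
\]
For $A=\ground$ this is a linear form on graph cohomology, that is, a graph homology class in each loop order. It is the \emph{characteristic class} of $(V,h)$.

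\begin{rem}
One often allows graphs with loops in $\GC$. This does not change the cohomology in loop order at least two \cite[Section 3]{Wil}, so our results apply to that version too.
\end{rem}

\subsection{The derivative of a graph cocycle}
\begin{prop}\label{leibniz}
Let $\gamma\in\GC$ be an even cocycle and let $D=\gamma'\in\Graphs(1)$.
\begin{enumerate}
\item We have $\delta D=-m(\gamma,-)$.
\item There is an element $K\in\Graphs(2)$ such that
\[
D\circ_1\mu-\mu\circ_1D-\mu\circ_2D=\delta K.
\]
\end{enumerate}
\end{prop}
\begin{proof}
The cocycle condition reads
\begin{equation}\label{cocycle}
m(x,\gamma)=\tfrac12\,D\circ_1m(x,x).
\end{equation}
Differentiating it in $x$ we obtain
\[
m(-,\gamma)+m(x,D)=D\circ_1m(x,-)+\tfrac12\,D'\circ_1m(x,x).
\]
By (\ref{delta}) this is part (1).

Let $N\in\Graphs(2)$ be the left-hand side in part (2) and put $X=m(\gamma,-)$. The Leibniz rule gives $\delta\mu=0$. Therefore
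\[
\delta N=-(X\circ_1\mu-\mu\circ_1X-\mu\circ_2X),
\]
which is zero by the Leibniz rule again. A graph in $\gamma$ with $v$ vertices and $e$ edges contributes to $N$ graphs with $v-1$ black vertices and $e$ edges. Their weight is $e-v+1\geq2$, so Theorem \ref{KLV} applies.
\end{proof}

\section{Formal geometry of the critical locus}
In this section $R$ is either $\ground[[q_1,\ldots,q_d]]$ or $\ground[[q_1,\ldots,q_d,t]]$, so that $R\otimes\Lambda[\theta]$ is either $\F$ or $\F[[t]]$. For $f\in R\otimes\Lambda[\theta]$ we denote by $\bar f\in R$ the result of setting all $\theta_a$ to zero. Let $h\in R\otimes\Lambda[\theta]$ be an even solution of the master equation, and let
\[
J_h=(\partial\bar h/\partial q_1,\ldots,\partial\bar h/\partial q_d)\subset R
\]
be the ideal of the critical locus of $\bar h$.

\begin{lem}\label{detect}
A $Q_h$-cocycle $f$ has a nilpotent cohomology class if and only if $\bar f$ is nilpotent in $R/J_h$.
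\end{lem}
\begin{proof}
The functions $\partial h/\partial\theta_a$ are odd and so vanish at $\theta=0$. Hence for any $g$ we have
\begin{equation}\label{body}
\overline{Q_hg}=\sum_a\frac{\partial\bar h}{\partial q_a}\,\overline{\partial g/\partial\theta_a}\in J_h.
\end{equation}
This proves the `only if' part. Conversely, suppose that $\bar f^N=\sum_ag_a\,\partial\bar h/\partial q_a$ with $g_a\in R$. By (\ref{body}) the cocycle $f^N-Q_h(\sum_ag_a\theta_a)$ lies in the ideal generated by $\theta_1,\ldots,\theta_d$. Its $(d+1)$st power is therefore zero.
\end{proof}

By an \emph{arc} in the critical locus we mean a local homomorphism of $\ground$-algebras $R/J_h\to\ground'[[s]]$, where $\ground'$ is a finite extension of $\ground$. It is given by substituting power series in $s$ without constant terms for the variables of $R$. We need the standard curve selection lemma.

\begin{lem}\label{arc}
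Let $f$ be an element of the maximal ideal of $R$ which is not nilpotent in $R/J_h$. Then $f$ is non-zero on some arc in the critical locus.
\end{lem}
\begin{proof}
Choose a prime $P\supset J_h$ which is maximal among those not containing $f$, and put $B=R/P$. Every non-zero prime of $B$ contains $f$, so $B$ has only finitely many primes of height one. A Noetherian domain with this property has dimension at most one. Since $f$ is neither zero nor a unit in $B$, the dimension is exactly one. The normalization of $B$ is then a complete discrete valuation ring, finite over $B$. By Cohen's theorem it has the form $\ground'[[s]]$.
\end{proof}

\begin{cor}\label{sard}
Let $h\in\F$ be a cyclic $L_\infty$ structure. Then the class of $h$ in $H(\F,Q_h)$ is nilpotent.
\end{cor}
\begin{proof}
The master equation says that $h$ is a cocycle. By the chain rule $\bar h$ has zero derivative along any arc in the critical locus. Since $\bar h(0)=0$, it vanishes on the arc. Now apply Lemmas \ref{arc} and \ref{detect}.
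\end{proof}

\section{The flow of a graph cocycle}
Fix a cyclic $L_\infty$ structure $h$ on $V$ and an even cocycle $\gamma\in\GC$ all of whose graphs have $v$ vertices. Let $h_t\in\F[[t]]$ be the unique solution of
\begin{equation}\label{flow}
\partial_th_t=\gamma_{h_t},\qquad h_0=h.
\end{equation}
It is found recursively in the powers of $t$, and it is even because $\gamma$ is. It may have constant and linear terms in $q$ and $\theta$. We abbreviate $\gamma_{h_t}$, $D_{h_t}$ and $Q_{h_t}$ to $\gamma_t$, $D_t$ and $Q_t$.

\begin{lem}
The element $h_t$ satisfies the master equation, and $\gamma_t$ is a $Q_t$-cocycle.
\end{lem}
\begin{proof}
Put $M_t=\frac12m(h_t,h_t)$. By (\ref{flow}) and (\ref{cocycle}) we have
\[
\partial_tM_t=m(h_t,\gamma_t)=D_t(M_t).
\]
This is a linear differential equation and $M_0=0$, so $M_t=0$. The same formula then gives $Q_t\gamma_t=0$.
\end{proof}

Consider the commutative algebras $H=H(\F,Q_h)$ and $H_t=H(\F[[t]],Q_t)$. Setting $t=0$ gives an algebra map $H_t\to H$. Define an operator on $\F[[t]]$ by
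\[
\nabla=\partial_t-D_t.
\]

\begin{prop}\label{connection}\
\begin{enumerate}
\item The operator $\nabla$ commutes with $Q_t$.
\item The induced operator on $H_t$ is a derivation, and $\nabla t=1$.
\item If $\alpha\in H_t$ satisfies $\nabla\alpha=0$ and has zero image in $H$, then $\alpha=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Equation (\ref{flow}) gives $[\partial_t,Q_t]=m(\gamma_t,-)$. By (\ref{action}) and Proposition \ref{leibniz}(1) we also have $[D_t,Q_t]=m(\gamma_t,-)$. This proves part (1).

Let $f$ and $g$ be $Q_t$-cocycles. By (\ref{action}) and Proposition \ref{leibniz}(2),
\[
D_t(fg)-D_t(f)g-fD_t(g)=Q_tK_{h_t}(f,g).
\]
Since $\partial_t$ is a derivation, $\nabla(fg)-\nabla(f)g-f\nabla(g)$ is a coboundary. Moreover $D_t$ is $\ground[[t]]$-linear and annihilates constants, so $\nabla t=1$. This proves part (2).

For $f\in\F$ let $\phi(f)\in\F[[t]]$ be the unique solution of $\nabla\phi(f)=0$ which equals $f$ at $t=0$. By part (1) and uniqueness, $Q_t\phi(f)=\phi(Q_hf)$. Extend $\phi$ to $\F[[t]]$ by $\phi(\sum f_nt^n)=\sum\phi(f_n)t^n$. This map is the identity modulo $t$ and hence bijective. It intertwines $Q_h$ with $Q_t$ and $\partial_t$ with $\nabla$. It therefore identifies $(H_t,\nabla)$ with $(H[[t]],\partial_t)$, and the map $H_t\to H$ becomes the constant term. Part (3) follows.
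\end{proof}

\begin{cor}\label{twoclasses}\
\begin{enumerate}
\item The class of $t$ in $H_t$ is not nilpotent.
\item The class of $h_t+(v-1)t\gamma_t$ in $H_t$ is nilpotent.
\end{enumerate}
\end{cor}
\begin{proof}
If $t^N=0$ in $H_t$, then applying $\nabla^N$ gives $1=0$ in $H_t$, and hence in $H$. This is impossible, because the image of $Q_h$ lies in $\mm$.

The function $\gamma_t$ is homogeneous of degree $v$ in $h_t$, and $D_t$ is its derivative. Hence $D_t(h_t)=v\gamma_t$ and $\partial_t\gamma_t=D_t(\gamma_t)$. In other words,
\[
\nabla h_t=(1-v)\gamma_t,\qquad\nabla\gamma_t=0.
\]
So the class $\alpha$ of $h_t+(v-1)t\gamma_t$ satisfies $\nabla\alpha=0$. By Proposition \ref{connection}(2) the same is true of all powers $\alpha^N$. The image of $\alpha^N$ in $H$ is the class of $h^N$, which is zero for large $N$ by Corollary \ref{sard}. Proposition \ref{connection}(3) now gives $\alpha^N=0$.
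\end{proof}

\section{Vanishing and nilpotence of characteristic classes}
\subsection{Algebras over a field}
\begin{theorem}\label{vanishing}
Let $V$ be a finite-dimensional vector space with an odd inner product over a field of characteristic zero, and let $h$ be a cyclic $L_\infty$ structure on $V$. Then $Z_\gamma(h)=0$ for every cocycle $\gamma\in\GC$. In other words, the characteristic class of $(V,h)$ is zero.
\end{theorem}
\begin{proof}
We may assume that all graphs in $\gamma$ have the same number $v$ of vertices and the same number of edges. If the number of edges is odd, then $\gamma_h$ is an odd function and has no constant term. So let $\gamma$ be even, and consider the flow (\ref{flow}).

By Corollary \ref{twoclasses}(1) and Lemma \ref{detect}, the element $t$ is not nilpotent in $\ground[[q,t]]/J_{h_t}$. By Lemma \ref{arc} there is an arc $(q(s),t(s))$ in the critical locus with $t(s)\neq0$. Write $t(s)=\lambda s^n+O(s^{n+1})$, where $\lambda\neq0$ and $n\geq1$.

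Let $a(s)$ and $b(s)$ be the restrictions of $\bar h_t$ and $\bar\gamma_t$ to this arc. The arc starts at the origin, so
\[
a(0)=0,\qquad b(0)=Z_\gamma(h).
\]
The derivatives $\partial\bar h_t/\partial q_a$ vanish on the arc and $\partial_t\bar h_t=\bar\gamma_t$. The chain rule therefore gives $a'(s)=b(s)t'(s)$, whence
\begin{equation}\label{first}
a(s)=Z_\gamma(h)\,\lambda s^n+O(s^{n+1}).
\end{equation}

On the other hand, by Corollary \ref{twoclasses}(2) and Lemma \ref{detect}, the function $\bar h_t+(v-1)t\bar\gamma_t$ is nilpotent modulo $J_{h_t}$. It therefore vanishes on the arc, and so
\begin{equation}\label{second}
a(s)=(1-v)t(s)b(s)=(1-v)Z_\gamma(h)\,\lambda s^n+O(s^{n+1}).
\end{equation}
Comparing (\ref{first}) and (\ref{second}) we find $vZ_\gamma(h)=0$.
\end{proof}

\begin{cor}
The weight system of a finite-dimensional Lie superalgebra with an odd invariant inner product vanishes on every connected trivalent graph without loops.
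\end{cor}
\begin{proof}
Such a Lie superalgebra is a cubic solution $h$. A trivalent graph has the largest possible number of vertices for its loop order, so it is a cocycle in $\GC$.
\end{proof}

\begin{rem}
The theorem fails for even inner products: the theta graph is non-zero on $\mathfrak{sl}_2$. In that case $h$ is an odd function. A cocycle for which $\gamma_h(0)$ can be non-zero then gives a flow with an \emph{odd} time parameter, which cannot be followed along an arc.
\end{rem}

\subsection{Families and twistings}
\begin{theorem}\label{nilpotence}
Let $\gamma\in\GC$ be a cocycle and let $d\geq0$. There is an integer $N=N(\gamma,d)$ with the following property. For every cdga $A$ and every $A$-linear cyclic $L_\infty$ structure $h$ on a space of dimension $d|d$ with an odd inner product,
\[
[Z_\gamma(h)]^N=0\quad\text{in }H(A).
\]
\end{theorem}
\begin{proof}
Odd classes square to zero, so we may assume that $\gamma$ is even. Let $C$ be the free commutative algebra with one generator $c_w$ for each monomial $w\in\mm^2$, of the same parity as $w$. Put $\mathbf h=\sum_wc_ww$ and define the differential of $C$ by $d_C\mathbf h=-\frac12m(\mathbf h,\mathbf h)$. Every $A$-linear structure is the image of $\mathbf h$ under a map of cdgas $C\to A$. It is therefore enough to show that the cocycle $z=Z_\gamma(\mathbf h)$ is nilpotent in $H(C)$.

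Let $I\subset C$ be the ideal generated by the odd generators and their differentials. Then $C/I$ is an ordinary commutative ring. A map of $\ground$-algebras from $C/I$ to a field $\ground'$ is a cyclic $L_\infty$ structure on $\ground'\otimes V$. By Theorem \ref{vanishing}, applied over $\ground'$, every such map annihilates $z$. Thus $z$ lies in every prime ideal of $C/I$, and $z^n\in I$ for some $n$.

Write
\[
z^n=\sum_{i=1}^r\big(\eta_ia_i+(d_C\eta_i)b_i\big),
\]
where the $\eta_i$ are odd generators. The cocycle $z^n-d_C(\sum_i\eta_ib_i)$ lies in the ideal generated by $\eta_1,\ldots,\eta_r$, so its $(r+1)$st power is zero. We may take $N=n(r+1)$.
\end{proof}

The algebra $C$ above is the continuous Chevalley-Eilenberg algebra of the Lie superalgebra $\cs(V)$ of formal symplectic vector fields on $\Pi V$ vanishing at the origin. This gives the first part of the following result.

\begin{cor}\label{twisted}
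Let $V$ be a space of dimension $d|d$ with an odd inner product, let $\gamma\in\GC$ be a cocycle and let $N=N(\gamma,d)$.
\begin{enumerate}
\item The class defined by $\gamma$ in the Gelfand-Fuks cohomology of $\cs(V)$ has zero $N$th power.
\item Let $A$ be a formal cdga, $h$ an $A$-linear cyclic $L_\infty$ structure on $V$ and $\xi\in A_+\otimes\Pi V$ an MC element. Then $[Z_\gamma(h^\xi)]^N=0$ in $H(A)$.
\item Let $h$ be a cyclic $L_\infty$ structure on $V$. Then $[\gamma_h]^N=0$ in the Chevalley-Eilenberg cohomology $H(\F,Q_h)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (2) is Theorem \ref{nilpotence} applied to $h^\xi$. All vertices of $\gamma$ are at least trivalent, so $Z_\gamma(h^\xi)$ is the value of the function $\gamma_h$ at $\xi$. Part (3) is the special case in which $A$ is the Chevalley-Eilenberg algebra of $V$ and $\xi$ is the universal MC element.
\end{proof}

\begin{rem}
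The exponent must depend on $d$, as follows from the invariant theory argument of \cite{Kon93}. Let $C_{\geq3}$ be the quotient of $C$ by the generators $c_w$ with $w$ quadratic. Its $GL_d$-invariants form a direct summand. In a range growing with $d$, this summand is the complex of possibly disconnected graphs with directed edges, and the undirected graphs form a retract of it. So if $\gamma$ is even and not a coboundary, any given power of its class is non-zero in $H(C_{\geq3})$ for large $d$.
\end{rem}

\section{Obstructions to solving the quantum master equation}
Let $\Delta=\sum_a\partial_{q_a}\partial_{\theta_a}$ be the odd Laplacian on $\F$. It satisfies
\[
\Delta(fg)=\Delta(f)g+(-1)^{|f|}f\Delta(g)+m(f,g).
\]
\begin{defi}
A cyclic $L_\infty$ structure $h$ can be \emph{quantized to $n$ loops} if there are even elements $S_1,\ldots,S_n\in\F$ such that $S=h+\hbar S_1+\ldots+\hbar^nS_n$ satisfies
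\[
\hbar\Delta S+\tfrac12m(S,S)\equiv0\pmod{\hbar^{n+1}}.
\]
\end{defi}
For $n=1$ this says that $\Delta h$ is $Q_h$-exact, which is unimodularity. In general the condition can be made linear in the usual way. Consider the operator
\[
\Delta_h=\hbar\Delta+Q_h+\Delta(h)
\]
on $\F[[\hbar]]$, where the last term acts by multiplication.

\begin{lem}\label{linear}
The structure $h$ can be quantized to $n$ loops if and only if there is an even invertible $\rho\in\F[[\hbar]]$ with $\Delta_h\rho\equiv0\pmod{\hbar^n}$.
\end{lem}
\begin{proof}
Up to a scalar factor, an even invertible element has the form $\rho=e^U$, where $U$ is even and lies in the maximal ideal of $\F[[\hbar]]$. For $S=h+\hbar U$ we have
\[
\hbar\,\Delta_h(e^U)=\big(\hbar\Delta S+\tfrac12m(S,S)\big)e^U.
\]
Neither the constant terms of $S$ nor its terms divisible by $\hbar^{n+1}$ affect the congruence in the definition, so the claim follows.
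\end{proof}

Fix $L\geq2$ and put $r=2L-1$. Take $d=2r+1$, and denote the last pair of coordinates $q_d,\theta_d$ by $y,c$. Put
\[
\pi=\sum_{a=1}^r\theta_{2a-1}\theta_{2a},\qquad E=\sum_{a=1}^{2r}q_a\theta_a.
\]
The powers $1,\pi,\ldots,\pi^r$ are linearly independent, and $\pi^{2L}=0=E^2$.

\begin{theorem}\label{anomaly}
The polynomial $h=\pi^2+cE\pi^{2L-2}$ satisfies the classical master equation. It can be quantized to $L-1$ loops, but not to $L$ loops.
\end{theorem}
\begin{proof}
For a polynomial $g$ in $\pi$ we have, with subscripts denoting derivatives,
\[
m(\pi^2,cEg)=4c\pi^2g,\qquad\Delta(cEg)=-2c(rg-\pi g_\pi).
\]
Hence $m(h,h)=8c\pi^{2L}=0$ and $\Delta h=-2c\pi^{2L-2}$.

The group $Sp_{2r}$ acts on $\theta_1,\ldots,\theta_{2r}$ preserving $\pi$, and dually on $q_1,\ldots,q_{2r}$. This action commutes with $\Delta_h$. The projection onto the invariants preserves constant terms, so in Lemma \ref{linear} we may assume that $\rho$ is invariant. By the first fundamental theorem of invariant theory, the invariants in these $4r$ variables are generated by $\pi$ and $E$. Thus
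\[
\rho=f+cEg,
\]
where $f$ and $g$ are polynomials in $\pi$ with coefficients in $\ground[[y,\hbar]]$. Using $c^2=E^2=0$ we find
\begin{equation}\label{dh}
\Delta_h\rho=E\big(\pi^{2L-2}f_y+\hbar g_y\big)+c\Big(4\pi^2g-2\hbar(rg-\pi g_\pi)-2\pi^{2L-2}(f-\pi f_\pi)\Big).
\end{equation}

Let $f_j,g_j\in\ground[[\hbar]]$ be the coefficients of $\pi^{2j}$ in $f$ and $g$ at $y=0$. The coefficient of $c\pi^{2j}$ in (\ref{dh}) at $y=0$ is
\begin{equation}\label{coefficients}
\begin{cases}
-2r\hbar g_0&\text{if }j=0,\\
4g_{j-1}-2(r-2j)\hbar g_j&\text{if }1\leq j\leq L-2,\\
4g_{L-2}-2\hbar g_{L-1}-2f_0&\text{if }j=L-1.
\end{cases}
\end{equation}
All the numbers $r-2j$ are non-zero, because $r$ is odd.

First take $f=1$ and $g=\sum_{j=0}^{L-2}g_j\pi^{2j}$, where $g_{L-2}=\frac12$ and $g_{j-1}=\frac12(r-2j)\hbar g_j$. Then $\Delta_h\rho=-2r\hbar g_0c$, which is divisible by $\hbar^{L-1}$. So $h$ can be quantized to $L-1$ loops.

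Now suppose that $\rho$ is invertible and that $\Delta_h\rho\equiv0\pmod{\hbar^L}$. Then $f_0$ is a unit, and the last line of (\ref{coefficients}) shows that $g_{L-2}$ is a unit. By descending induction, the middle line shows that $g_j$ has order exactly $L-2-j$ in $\hbar$ for $0\leq j\leq L-2$. The first line then has order exactly $L-1$, which is a contradiction.
\end{proof}

\begin{rem}
The example is compatible with the usual $\Z$-grading by ghost number. Give degree $1$ to $c$ and to $\theta_{2a-1}$, and degree $-1$ to $\theta_{2a}$, for $1\leq a\leq r$. Let the degrees of conjugate variables add up to $-1$. Then $h$ and the element $\rho$ constructed in the proof have degree zero, so Theorem \ref{anomaly} also holds for $\Z$-graded Batalin-Vilkovisky actions.
\end{rem}

\end{document}
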